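\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\GR}{\Gamma_{\mathbb R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\par\medskip\noindent{\it #1}}
\newcommand{\step}[1]{\par\medskip\noindent{\sc #1}}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{The first negative coefficient\\ of an automorphic $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of results}

\subsection{Linnik's problem and sign changes on $GL_2$}

Linnik's theorem bounds the least prime in a reduced class modulo $q$ by a fixed power of $q$. In the same spirit, one asks how soon the first negative Hecke eigenvalue of a cusp form must appear. For holomorphic new forms of weight $k$ on $\Gamma_0(N)$, Iwaniec, Kohnen, and Sengupta \cite{IKS} obtained the bound $(k^2N)^{29/60}$. The exponent was lowered to $9/20$ by Kowalski, Lau, Soundararajan, and Wu \cite{KLSW}, and to $3/8$ by Matom\"aki \cite{Mat}. For Maass forms, Qu \cite{Qu} obtained an unspecified exponent below $1/2$, and Lau, Ng, Tang, and Wang \cite{LNTW} reached $2/5$.

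These works exploit the Hecke relation $\la(p)^2=\la(p^2)+1$, which forces non-negative eigenvalues to be large. In higher rank no such relation is available, and a non-negative initial segment might be supported on the $m$-th powers.

\subsection{A Linnik-type problem on $GL_m$}

Throughout the paper, $m\geq2$ and $\pi$ is an irreducible unitary cuspidal representation of $GL_m(\mathbb A_{\mathbb Q})$ whose $L$-function
$$
L(s,\pi)=\prod_p\prod_{j=1}^m\Big(1-\frac{\alpha_\pi(p,j)}{p^s}\Big)^{-1}=\sum_{n=1}^\infty\frac{\la_\pi(n)}{n^s}
$$
has real coefficients. Its Archimedean factor is $\prod_j\GR(s+\mu_\pi(j))$, where $\GR(s)=\pi^{-s/2}\Gamma(s/2)$. We write $N_\pi$ for the arithmetic conductor and $\ve_\pi$ for the root number, and we put
$$
Q_\pi=N_\pi\prod_{j=1}^m(3+|\mu_\pi(j)|),\qquad n_\pi=\min\{n:\la_\pi(n)<0\}.
$$
The main result of Qu \cite[Theorem 4.15]{Qu} is $n_\pi\ll_{m,\ve}Q_\pi^{m/2+\ve}$. Liu, Qu, and Wu \cite{LQW} improved it to
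\begin{equation}\label{LQW}
n_\pi\ll_{m,\ve}Q_\pi^{1+\ve},
\end{equation}
and to our knowledge this is still the best bound for general $m$. We improve (\ref{LQW}) for every $\pi$, and by a power of $Q_\pi$ for two large classes of $\pi$. The first result removes the $\ve$ and determines an admissible dependence on $m$.

\hd{Theorem 3.1.} {\it There is an effective absolute constant $C$ such that $n_\pi\leq C^mQ_\pi$.}

\subsection{A power saving in the Archimedean aspect}

If $m$ is odd, one of the $\mu_\pi(j)$ is necessarily $0$ or $1$ (see \S2), and we take it to be $\mu_\pi(1)$. Define
$$
T_\pi=\min_{1\leq j\leq m}(3+|\mu_\pi(j)|)\quad(m\text{ even}),\qquad
T_\pi=\min_{2\leq j\leq m}(3+|\mu_\pi(j)|)\quad(m\text{ odd}).
$$

\hd{Theorem 4.1.} {\it Let $m\geq3$. Then
$$
n_\pi\ll_{m,\ve}
\begin{cases}
Q_\pi^{1+\ve}\,T_\pi^{-1}&\text{if $m$ is even},\\[1mm]
Q_\pi^{1+\ve}\,T_\pi^{-1/(2m(m+1))}&\text{if $m$ is odd}.
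\end{cases}
$$}

This is unconditional and uniform in the level. Suppose, for example, that the level is bounded and that the parameters entering $T_\pi$ have comparable size. Then the exponent $1$ in (\ref{LQW}) becomes
$$
1-\frac1m\quad(m\text{ even}),\qquad 1-\frac1{2m(m^2-1)}\quad(m\text{ odd}).
$$
Thus the exponent drops below $1$ in every rank, and it is $3/4$ on $GL_4$.

\subsection{The square root of the conductor}

On $GL_2$ with trivial central character, the convexity bound gives $n_\pi\ll Q_\pi^{1/2+\ve}$, and this is the natural target in general. We reach it when the central value is small, up to the factor
$$
E_\pi=\prod_{j:\ \Re\mu_\pi(j)<0<\Im\mu_\pi(j)}\exp\Big(\frac{\pi}{\Im\mu_\pi(j)}\Big).
$$
The product is empty if the $\mu_\pi(j)$ are real, or if $\pi_\infty$ is tempered. Hence $E_\pi=1$ for all cohomological $\pi$, and conjecturally for all $\pi$. In any case $E_\pi$ does not depend on the level.

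\hd{Theorem 5.1.} {\it If $L(1/2,\pi)\leq1$, and in particular if $\ve_\pi=-1$, then
$$
n_\pi\ll_{m,\ve}Q_\pi^{1/2+\ve}E_\pi.
$$}

A classical forerunner is Siegel's result \cite{Sie}, recalled in \cite[\S2.4.2]{Qu}. It gives a sign change among the first $O(k)$ coefficients of a cusp form of level one and weight $k\equiv2\pmod4$. These are exactly the weights with root number $-1$.

We do not prove the exponent $1/2$, or any exponent below $1$, for all $\pi$. Our last theorem shows that such a bound cannot be deduced from the Euler product and functional equation of $L(s,\pi)$ alone, even with the Ramanujan conjecture added.

\hd{Theorem 6.1.} {\it Let $m\geq13$. There is $c=c(m)>0$ such that, for every sufficiently large integer $N$, there is a Dirichlet series with real coefficients
$$
F(s)=\sum_{n=1}^\infty\frac{\la_F(n)}{n^s}=\prod_p\prod_{j=1}^m\Big(1-\frac{\alpha(p,j)}{p^s}\Big)^{-1},\qquad|\alpha(p,j)|=1,
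$$
with the following properties. The function $N^{s/2}\GR(s)^mF(s)$ is entire of order one, bounded in vertical strips, and invariant under $s\mapsto1-s$; and $\la_F(n)\geq0$ for all $n\leq cN$.}

\medskip
The proof of Theorem 3.1 applies to $F$, whose conductor is $3^mN$. So among such Euler products Theorem 3.1 is sharp up to the constant. The functions $F$ that we construct are not automorphic.

Finally, write $-L'/L(s,\pi)=\sum\Lambda(n)a_\pi(n)n^{-s}$. If $\Lambda(n)a_\pi(n)\geq0$ for $n\leq x$, then exponentiating the series for $\log L(s,\pi)$ gives $\la_\pi(n)\geq0$ for $n\leq x$. Hence Theorems 3.1, 4.1, and 5.1 also bound the first negative $\Lambda(n)a_\pi(n)$. This improves \cite[Theorem 5.12]{Qu} and its sharpening in \cite{LQW}.

\section{Automorphic $L$-functions: notation and properties}

From now on we write $L(s),\la(n),\mu_j,N,Q,T$ for the objects attached to $\pi$, and we put $s=\sigma+it$,
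$$
\gamma(s)=\prod_{j=1}^m\GR(s+\mu_j),\qquad Q(t)=N\prod_{j=1}^m(3+|it+\mu_j|).
$$
Note that
\begin{equation}\label{Qt}
Q(t+\tau)\leq(1+|\tau|)^mQ(t).
\end{equation}

Since the coefficients are real, strong multiplicity one gives $\pi\simeq\tilde\pi$. Therefore $\ve_\pi=\pm1$, and the multiset $\{\mu_j\}$ is stable under complex conjugation. The Langlands parameter of $\pi_\infty$ is a self-dual sum of irreducible representations of dimension one or two. If $m$ is odd, the number of characters among them is odd, so one of these is self-dual. It contributes a parameter $\mu_1\in\{0,1\}$, as asserted in \S1.3.

\hd{Lemma 2.1.} (Godement-Jacquet \cite{GJ}, Jacquet-Shalika \cite{JS}). {\it The series and the Euler product for $L(s)$ converge absolutely for $\sigma>1$. The function $\gamma(s)L(s)$ is entire and bounded in vertical strips, and
$$
L(s)=\Psi(s)L(1-s),\qquad\Psi(s)=\ve_\pi N^{1/2-s}\frac{\gamma(1-s)}{\gamma(s)}.
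$$}

\hd{Lemma 2.2.} (Luo-Rudnick-Sarnak \cite{LRS}, M\"uller-Speh \cite{MS}). {\it Put $\theta=\frac12-\frac1{m^2+1}$. Then $|\alpha_\pi(p,j)|\leq p^\theta$ and $\Re\mu_j\geq-\theta$ for all $p$ and $j$.}

\medskip
In particular $\la(n)\ll_m n^{1/2}$, and $\Psi$ is holomorphic for $\sigma\leq1/2$. From $\GR(s+2)=\frac s{2\pi}\GR(s)$ we get, for every integer $r\geq0$,
\begin{equation}\label{Psi}
|\Psi(\tfrac12-r+it)|=N^r\prod_{j=1}^m\prod_{l=0}^{r-1}\frac{|\frac12-r+2l+it+\mu_j|}{2\pi}\ll_{m,r}Q(t)^r.
\end{equation}

The next lemma follows from the uniform approximate functional equation, applied to $\pi\otimes|\det|^{it}$.

\hd{Lemma 2.3.} (Harcos \cite{Har}). {\it For real $t$,
$$
L(\tfrac12+it)\ll_{m,\ve}\sum_{n\leq Q(t)^{1/2+\ve}}\frac{|\la(n)|}{\sqrt n}.
$$}

\hd{Lemma 2.4.} (Qu \cite[Lemma 4.12]{Qu}). {\it If $p\nmid N$, then $\sum_{j=1}^m|\la(p^j)|\geq1/m$. Hence $|\la(p^j)|\geq m^{-2}$ for some $1\leq j\leq m$.}

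\medskip
We use Stirling's formula for $\psi=\Gamma'/\Gamma$ in the form
\begin{equation}\label{St}
\Re\psi(w)=\log|w|+O(1),\qquad\psi'(w)=\frac1w+O(|w|^{-2}),\qquad\psi''(w)\ll|w|^{-2},
\end{equation}
which is valid in any fixed half-plane $\Re w\geq c>0$. The Mellin transform of $w$ is $\tilde w(s)=\int_0^\infty w(y)y^{s-1}\dd y$.

\section{A bound by the conductor}

The proof is a quantitative form of Landau's argument on Dirichlet series with non-negative coefficients. Positivity makes a twisted sum smaller than the untwisted one, whereas the functional equation makes it larger.

\hd{Theorem 3.1.} {\it There is an effective absolute constant $C$ such that $n_\pi\leq C^mQ$.}

\pf{Proof.} Below, $C_1,C_2>1$ are absolute constants. For $r=2,3$, the Euler product gives $\zeta(2)^{-m}\leq|L(\frac12+r-it)|\leq\zeta(2)^m$. Hence, by the equality in (\ref{Psi}),
\begin{equation}\label{up}
|L(\tfrac12-r+it)|\leq Q(t)^r\qquad(r=2,3).
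\end{equation}
Put $d_j(t)=\min(1,|t+\Im\mu_j|)$. For $a\in\{-\frac32,\frac12\}$ we have $|a+it+\mu_j|\geq d_j(t)$, and so
$$
3+|it+\mu_j|\leq\tfrac92+|a+it+\mu_j|\leq6|a+it+\mu_j|/d_j(t).
$$
As $\int_{\mathbb R}\log d_j(t)\dd t=-2$, every interval of length one contains a $t$ with $\prod_jd_j(t)\geq e^{-2m}$. For such $t$, (\ref{Psi}) gives
\begin{equation}\label{low}
|L(-\tfrac32+it)|\geq C_1^{-m}Q(t)^2.
\end{equation}
By continuity there is $t_0$ with $Q(t_0)=2(2C_1)^mQ$. Fix $t\in[t_0,t_0+1]$ satisfying (\ref{low}). By (\ref{Qt}),
\begin{equation}\label{size}
2C_1^mQ\leq Q(t)\leq2(4C_1)^mQ.
\end{equation}

Let $w\geq0$ be the $(3m+2)$-fold convolution of the indicator function of $[0,1]$, so that $\hat w(z):=\int w(v)e^{zv}\dd v=((e^z-1)/z)^{3m+2}$. For $\tau\in\{0,t\}$ consider
$$
S_\tau(y)=\sum_n\frac{\la(n)}{n^{1/2+i\tau}}w(y-\log n)=\frac1{2\pi i}\int_{(-1)}L(\tfrac12+i\tau-z)\hat w(z)e^{-zy}\dd z.
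$$
By (\ref{up}) and the Phragm\'en-Lindel\"of principle we may move the contour to $\Re z=3$. Then (\ref{Qt}) and (\ref{up}) give $|S_\tau(y)|\leq C_2^mQ(\tau)^3e^{-3y}$. Consequently the identity
$$
\int_0^\infty S_\tau(y)e^{zy}\dd y=\hat w(z)L(\tfrac12+i\tau-z),
$$
which is clear for $\Re z<-1/2$, continues to $\Re z<3$.

Suppose that $\la(n)\geq0$ for all $n<x$. Then $|S_t(y)|\leq S_0(y)$ for $y<\log x$. Taking $z=2$, we find
\begin{align*}
\hat w(2)|L(-\tfrac32+it)|&\leq\int_0^{\log x}S_0(y)e^{2y}\dd y+\frac{C_2^mQ(t)^3}x\\
&\leq\hat w(2)|L(-\tfrac32)|+\frac{2C_2^mQ(t)^3}x.
\end{align*}
Since $\hat w(2)\geq1$, this gives $C_1^{-m}Q(t)^2\leq Q^2+2C_2^mQ(t)^3/x$. By (\ref{size}), $Q^2$ is at most half of the left-hand side. Therefore $x\leq4(C_1C_2)^mQ(t)$, and (\ref{size}) completes the proof.\qed

\section{A power saving in the Archimedean aspect}

In this section and the next, $\eta>0$ is small and fixed, and $\ve$ is arbitrarily small in terms of $\eta$ and may vary from line to line. Implied constants may depend on $m$, $\eta$, $\ve$. By Theorem 3.1 we may suppose that $Q$ is large. A quantity is called negligible if it is $O_C(Q^{-C})$ for every $C$.

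\hd{Theorem 4.1.} {\it We have $n_\pi\ll Q^{1+\ve}T^{-1}$ for even $m\geq4$, and $n_\pi\ll Q^{1+\ve}T^{-1/(2m(m+1))}$ for odd $m\geq3$.}

\subsection{Non-negative coefficients are small}

The arguments on $GL_2$ deduce from positivity that the coefficients are large. We shall use positivity to show that they are very small on average. Put
$$
A(y)=\sum_{n\leq y}\frac{\la(n)}{\sqrt n}.
$$

\hd{Lemma 4.2.} {\it Let $Q^{1/2+\eta}\leq x\leq Q$, and suppose that $\la(n)\geq0$ for $n\leq2x$. Then
$$
A(x/Q^{1/2+\eta})\ll Q^\ve.
$$}

\pf{Proof.} Put $y_0=Q^{1/2+\eta}$ and $y_1=x/y_0$. For $n\leq y_0$, Lemma 2.2 gives
$$
\sum_{d\mid n^\infty}\frac{|\la(d)|}{\sqrt d}\leq\prod_{p\mid n}(1-p^{\theta-1/2})^{-m}\ll Q^\ve.
$$
By multiplicativity and positivity, it follows that
$$
A(y_1)\ll Q^\ve\sum_{k\leq y_1,\ (k,n)=1}\frac{\la(k)}{\sqrt k}.
$$
We multiply by $\la(n)/\sqrt n$, sum over $n\leq y_0$, and use the divisor bound. This yields
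\begin{equation}\label{super}
A(y_0)A(y_1)\ll Q^\ve A(x).
\end{equation}

Now fix a smooth $w\geq0$, supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$. For $1\leq y\leq x$,
$$
A(y)-A(y/2)\leq\sum_n\frac{\la(n)}{\sqrt n}w\Big(\frac ny\Big)\ll\int_{\mathbb R}|L(\tfrac12+it)\tilde w(it)|\dd t.
$$
By Lemma 2.3, the range $|t|>Q^\ve$ is negligible, and in the remaining range $L(\frac12+it)\ll A(y_0)$. Since $A(y_0)\geq1$, dyadic summation gives $A(x)\ll A(y_0)\log Q$. Inserting this into (\ref{super}) proves the lemma.\qed

\subsection{Proof of Theorem 4.1 for even $m$}

Here $T\leq Q^{1/4}$. Put $x=Q^{1+4\eta}/T$. By Theorem 3.1 we may suppose that $T>Q^{4\eta}$, so that $Q^{3/4+4\eta}\leq x\leq Q$. We assume that $\la(n)\geq0$ for $n\leq2x$, and derive a contradiction. Lemma 4.2 gives
\begin{equation}\label{AT}
A(T)\ll Q^\ve.
\end{equation}

\step{First step.} We find an integer $k_0$ with
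\begin{equation}\label{k0}
TQ^{-3\eta}\leq k_0\leq TQ^{-\eta},\qquad\la(k_0)\gg1.
\end{equation}
Only $O(1)$ of the primes $p\in(Q^{\eta/m},2Q^{\eta/m}]$ divide $N$. By Lemma 2.4, each of the others has a power $p^j\leq Q^{2\eta}$ with $\la(p^j)\geq m^{-2}$. Multiply such powers of distinct primes until the product first reaches $TQ^{-3\eta}$. This takes $O(1)$ factors, and the product satisfies (\ref{k0}).

\step{Second step.} Write $\Psi(\frac12+it)=\ve_\pi e^{-i\Theta(t)}$, with $\Theta$ real, smooth, and odd. Then
\begin{equation}\label{Theta}
\Theta'(t)=\log\frac N{\pi^m}+\sum_j\Re\psi\Big(\frac{1/2+it+\mu_j}2\Big).
\end{equation}
Let $B$ be a large constant depending on $m$. One of the intervals $(TB^{2l},TB^{2l+2})$, $0\leq l\leq m$, contains no $|\mu_j|$. For this $l$ put $U=TB^{2l+1}\asymp T$, and let $U/2\leq t\leq3U$.

By (\ref{St}), each $j$ with $|\mu_j|\leq U/B$ contributes $t^{-1}(1+O(1/B))$ to $\Theta''(t)$, and there is at least one such $j$. Every other $j$ contributes $O(1/(BU))$. Fixing $B$ large enough, we obtain
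\begin{equation}\label{curv}
\Theta''(t)\asymp\frac1U,\qquad C_0^{-1}Q\leq e^{\Theta'(t)}\leq C_0Q\qquad(U/2\leq t\leq3U),
\end{equation}
where $C_0$ depends only on $m$.

\step{Third step.} Fix $w\geq0$ in $C_c^\infty(0,\infty)$, equal to $1$ on $[1/(2C_0),2C_0]$. Put $Y=Q/k_0\leq xQ^{-\eta}$ and
$$
D(t)=\sum_n\frac{\la(n)}{n^{1/2+it}}w\Big(\frac nY\Big).
$$
All the $\la(n)$ occurring here are non-negative. Mellin inversion and Lemma 2.1 give, for any integer $r\geq2$,
$$
D(t)=\sum_k\frac{\la(k)}{k^{1/2-it}}\cdot\frac1{2\pi i}\int_{(-r)}\Psi(\tfrac12+it+z)\tilde w(z)(kY)^z\dd z.
$$
For $|t|\leq3U$ we have $Q(t)\ll Q$, so the integral is $O_r((k_0/k)^r)$ by (\ref{Psi}). Thus the terms $k>T$ are negligible. In the other terms we move the contour to $\Re z=0$, where $|\Psi|=1$. With (\ref{AT}), this shows that $D(0)\ll Q^\ve$.

For $U\leq t\leq2U$, (\ref{curv}) gives
$$
e^{-i\Theta(t+\tau)}=e^{-i\Theta(t)-i\tau\Theta'(t)}+O(\tau^2/U),
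$$
the estimate being trivial when $|\tau|>U/2$. Using (\ref{AT}) again, we get
\begin{equation}\label{dual}
\ve_\pi e^{i\Theta(t)}D(t)=\sum_{k\leq T}\frac{\la(k)}{k^{1/2-it}}\,w\Big(\frac{e^{\Theta'(t)}}{kY}\Big)+O\Big(\frac{Q^\ve}U\Big).
\end{equation}

Fix $V\in C_c^\infty(1,2)$ with integral $1$, and integrate (\ref{dual}) against $k_0^{-it}V(t/U)\dd t/U$. By (\ref{curv}) and van der Corput's second derivative test,
$$
\frac1U\int V(t/U)e^{i\Theta(t)}(nk_0)^{-it}\dd t\ll U^{-1/2}
$$
uniformly in $n$. By positivity, the left-hand side therefore contributes $O(U^{-1/2}D(0))$.

On the right, the weight $w$ is identically $1$ if $k_0/2\leq k\leq2k_0$. So $k=k_0$ contributes $\la(k_0)/\sqrt{k_0}$. The other $k$ in this range are negligible, since $U|\log(k/k_0)|\gg Q^\eta$. For the remaining $k$, one integration by parts shows that the $t$-integral is $O(1/U)$. By (\ref{AT}) we conclude that
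$$
\la(k_0)k_0^{-1/2}\ll Q^\ve T^{-1/2}.
$$
This contradicts (\ref{k0}).\qed

\subsection{Proof of Theorem 4.1 for odd $m$}

Now the factor $\GR(s+\mu_1)$ makes the conductor grow under twisting, and a single coefficient is no longer enough. We use many prime powers at once, together with a mean value from Waring's problem. Write $e(\alpha)=e^{2\pi i\alpha}$.

\hd{Lemma 4.3.} (Bourgain-Demeter-Guth \cite{BDG}, Wooley \cite{Woo}). {\it Let $\mathcal A\subset\{n^j:1\leq n\leq2P\}$, $f(\alpha)=\sum_{k\in\mathcal A}e(k\alpha)$, and $\nu=j(j+1)$. Then $\int_0^1|f(\alpha)|^\nu\dd\alpha\ll_{j,\ve}P^{\nu-j+\ve}$.}

\medskip
Indeed, the cited papers prove that Vinogradov's system of degree $j$ in $\nu$ variables has $O(P^{\nu/2+\ve})$ solutions of size at most $2P$. An inhomogeneous system has no more solutions than the homogeneous one. Summing over the $O(P^{j(j-1)/2})$ possible right-hand sides of the first $j-1$ equations gives the lemma.

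Put $\delta=\mu_1\in\{0,1\}$, $\kappa=1/(2m(m+1))$, and $x=Q^{1+\eta}T^{-\kappa}$. By Theorem 3.1 we may suppose that $T^\kappa>Q^\eta$. As $T\leq Q^{1/2}$ and $\kappa\leq1/24$, we have $Q^{47/48}\leq x\leq Q$. Assume that $\la(n)\geq0$ for $n\leq2x$. By Lemma 4.2,
\begin{equation}\label{A3}
A(Q^{1/3})\ll Q^\ve.
\end{equation}

\step{First step.} We establish a summation formula of Poisson type. This time write
$$
\Psi(\tfrac12+it)=\ve_\pi e^{-i\Theta(t)}\frac{\GR(\frac12-it+\delta)}{\GR(\frac12+it+\delta)}.
$$
Then $\Theta$ is odd, and $\Theta'$ is given by (\ref{Theta}) with the gamma factor $j=1$ omitted. By (\ref{St}), $\Theta'''(t)\ll T^{-2}$ for $|t|\leq T/2$. Hence, for all real $t$,
\begin{equation}\label{lin}
e^{-i\Theta(t)}=q^{-it}+O(|t|^3T^{-2}),\qquad q:=e^{\Theta'(0)}\asymp Q.
\end{equation}
Put
$$
U=T^{1/2},\qquad K=q/x\asymp T^\kappa Q^{-\eta},
$$
so that $K\gg1$ and $KU\ll Q^{13/48}$. Let ${\rm cs}$ denote $\cos$ if $\delta=0$, and $\sin$ if $\delta=1$.

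Let $\phi$ be a smooth function supported in $[-2x,2x]$, with $\phi(-y)=(-1)^\delta\phi(y)$ and $\phi^{(r)}\ll_r(U/x)^r$ for all $r\geq0$. Suppose that its support has measure at most $Z$, where $Z\geq1$. Put $\phi^*(\xi)=\int_{\mathbb R}\phi(y)\,{\rm cs}(2\pi\xi y)\dd y$. We claim that
\begin{equation}\label{Poi}
\sum_n\la(n)\phi(n)=\frac{\ve_\pi}{\sqrt q}\sum_{k\leq Q^{1/3}}\la(k)\phi^*\Big(\frac kq\Big)+O(Q^\ve Z^{1/2}T^{-1/4}).
\end{equation}

The poles of $\tilde\phi(s)$ are simple and lie among $-\delta,-\delta-2,\dots$, where both $L$ and $\Psi$ vanish. Hence, for any integer $r\geq2$,
$$
\sum_n\la(n)\phi(n)=\sum_k\la(k)\cdot\frac1{2\pi i}\int_{(1/2-r)}\Psi(s)\tilde\phi(s)k^{s-1}\dd s.
$$
On this line, integration by parts gives $\tilde\phi(s)\ll x^{1/2-r}(U/(1+|t|))^{r'}$ for every fixed integer $r'\geq r$. Also $Q(t)\ll Q(1+|t|)(1+|t|/T)^m$. We take $r'=r$ for $|t|\leq U$, and $r'$ large otherwise. By (\ref{Psi}), the integral is $O_r(U(x/k)^{1/2}(KU/k)^r)$. So the terms $k>Q^{1/3}$ are negligible.

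In the other terms we move to $\sigma=1/2$ and insert (\ref{lin}). The main term of (\ref{Poi}) comes from Tate's local functional equation
$$
\widetilde{\phi^*}(1-s)=\frac{\GR(1-s+\delta)}{\GR(s+\delta)}\tilde\phi(s).
$$
Since $(y\frac{\rm d}{{\rm d}y})^4\phi\ll U^4$, Plancherel's formula gives $\int|\tilde\phi(\frac12+it)|^2(U^8+t^8)\dd t\ll U^8Z$. By Cauchy's inequality,
$$
T^{-2}\int_{\mathbb R}|\tilde\phi(\tfrac12+it)||t|^3\dd t\ll T^{-2}U^{7/2}Z^{1/2}=Z^{1/2}T^{-1/4}.
$$
Together with (\ref{A3}), this proves (\ref{Poi}).

\step{Second step.} Let $x/U\leq H\leq x$, and let $I\subset[H,x]$ be an interval of length at most $H$. Then
\begin{equation}\label{short}
\sum_{n\in I}\la(n)\ll Q^\ve H^{1/2},\qquad\sum_{n\leq H}\la(n)\Big(\frac nH\Big)^\delta\ll Q^\ve H^{1/2}.
\end{equation}
For the first bound, take for $\phi$ a smooth majorant of $I$ supported within $H/2$ of $I$, extended by parity. For the second, take $\phi(y)=(y/H)^\delta\phi_0(y/H)$, where $\phi_0$ is a fixed even smooth majorant of $[-1,1]$ supported in $[-2,2]$. In both cases $\phi^{(r)}\ll H^{-r}$, $Z\ll H$, and
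$$
\phi^*(k/q)\ll H(1+kH/q)^{-1}\ll(Hq/k)^{1/2}.
$$
Now (\ref{short}) follows from (\ref{Poi}), (\ref{A3}), and positivity. Summing the first bound dyadically, we also get
\begin{equation}\label{long}
\sum_{H<n\leq x}\la(n)\ll Q^\ve x^{1/2}.
\end{equation}

\step{Third step.} Put $P=(KU)^{1/m}$. Since $2\kappa\leq1/(4m)$, we have
\begin{equation}\label{PK}
P/K^2\gg T^{1/(4m)}.
\end{equation}
By Lemma 2.4 and the pigeonhole principle, there are $j\leq m$ and a set $\mathcal A$ of $\gg P/\log P$ numbers $p^j$, with $P<p\leq2P$, on which $\la\geq m^{-2}$. Let $f$ and $\nu$ be as in Lemma 4.3, and put $H=q/P^j$. Then $x/U\leq H\leq xK/P\leq x$.

Fix a real even smooth $h$ supported in $[-1,1]$, whose Fourier transform satisfies $\hat h\geq0$ and $\hat h(0)=1$. For $k_0\in\mathcal A$, we apply (\ref{Poi}) to $\phi(y)=h(y/x)\,{\rm cs}(2\pi k_0y/q)$. Here
$$
\phi^*\Big(\frac kq\Big)=\frac x2\Big\{\hat h\Big(\frac{k-k_0}K\Big)+(-1)^\delta\hat h\Big(\frac{k+k_0}K\Big)\Big\}.
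$$
The second term is negligible by (\ref{PK}). In the first, positivity allows us to keep only $k=k_0$. As $K\ll T^{1/24}$, this term dominates the error in (\ref{Poi}), and we obtain
$$
\ve_\pi\sum_n\la(n)h(n/x)\,{\rm cs}(2\pi k_0n/q)\geq c\,(x/K)^{1/2}
$$
with a constant $c>0$. For $n\leq H$ we have ${\rm cs}(2\pi k_0n/q)\ll(n/H)^\delta$. By (\ref{short}) and (\ref{PK}), these $n$ contribute $o((x/K)^{1/2})$. Summing over $k_0$, we get
$$
\sum_{H<n\leq x}\la(n)|f(n/q)|\gg|\mathcal A|(x/K)^{1/2}.
$$
By H\"older's inequality and (\ref{long}),
\begin{equation}\label{Hol}
\sum_{H<n\leq x}\la(n)|f(n/q)|^\nu\gg Q^{-\ve}P^\nu x^{1/2}K^{-\nu/2}.
\end{equation}

For an upper bound, cut $(H,x]$ into consecutive intervals $I$ of length $H$, the last possibly shorter. In each one choose a point $y_I$ at which $|f(y/q)|$ is maximal. Since $x/q\ll1$, the points $y_I/q$ fall into $O(1)$ sets that are $P^{-j}$-spaced modulo $1$. The trigonometric polynomial $f^{\nu/2}$ has degree $O(P^j)$. So the large sieve and Lemma 4.3 give
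$$
\sum_I|f(y_I/q)|^\nu\ll P^j\int_0^1|f(\alpha)|^\nu\dd\alpha\ll P^{\nu+\ve}.
$$
By (\ref{short}), the left-hand side of (\ref{Hol}) is therefore $O(Q^\ve H^{1/2}P^\nu)$.

Since $x/H=P^j/K$, comparing the two bounds gives $P^j\ll Q^\ve K^{j^2+j+1}$. Hence $P\ll Q^\ve K^{m+1+1/m}$. Raising this to the $m$-th power, we find
$$
U\ll Q^\ve K^{m(m+1)}\ll UQ^{\ve-\eta m(m+1)},
$$
which is a contradiction.\qed

\section{The central value and the square root of the conductor}

\hd{Theorem 5.1.} {\it If $L(1/2)\leq1$, then $n_\pi\ll Q^{1/2+\ve}E_\pi$.}

\medskip
For a holomorphic form of root number $-1$, the Fourier series vanishes at the fixed point of the Fricke involution, and the weights in that series are positive. In general the corresponding weights oscillate. The following lemma restores positivity on a half-line.

\hd{Lemma 5.2.} {\it Let $b,V>0$. Let $\varphi$ be holomorphic for $\Re z\geq-b$ and real on the real axis, with $\varphi(0)=\varphi'(0)=0$ and $|\varphi''|\leq V/10$. Put
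$$
h(z)=\varphi(z)+\frac{Vz^2}2,\qquad u_0=h'(-b),\qquad W(u)=\frac1{2\pi i}\int_{(0)}e^{h(z)-uz}\dd z.
$$
Then $W$ is real, it is positive for $u\geq u_0$, and, with absolute constants,
\begin{align}
|W(u)|&\ll V^{-1/2}e^{h(c)-cu}&&(u\in\mathbb R,\ c\geq-b),\label{W1}\\
W(u)&\gg V^{-1/2}e^{h(-b)+bu-(u-u_0)^2/V}&&(u\geq u_0).\label{W2}
\end{align}}

\pf{Proof.} The function $W$ is real by symmetry. For real $c\geq-b$, Taylor's formula gives
$$
h(c+i\tau)=h(c)+i\tau h'(c)-V\tau^2/2+\mathcal E,\qquad|\mathcal E|\leq V\tau^2/20.
$$
Moving the contour to $\Re z=c$ proves (\ref{W1}). If $u\geq u_0$, choose $c\geq-b$ with $h'(c)=u$. Since
$$
\int_{\mathbb R}e^{-V\tau^2/2}(e^{V\tau^2/20}-1)\dd\tau\leq\frac1{10}\int_{\mathbb R}e^{-V\tau^2/2}\dd\tau,
$$
we get $W(u)\geq\frac9{10}(2\pi V)^{-1/2}e^{h(c)-cu}$. Finally $h''\geq V/2$ on the real axis, so
$$
h(c)-cu\geq h(-b)+bu-(u-u_0)(c+b)+V(c+b)^2/4.
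$$
Minimizing the right-hand side over $c$ gives (\ref{W2}).\qed

\pf{Proof of Theorem 5.1.} Put $\Delta=\log E_\pi$ and $x=Q^{1/2+\eta}e^\Delta$. By Theorem 3.1 we may suppose that $x\leq Q$. Assume that $\la(n)\geq0$ for $n\leq x$. Put $R=(\log Q)^{1/4}$, $V=R^2$, and
$$
\begin{cases}
J=\emptyset,\quad b=\frac12(\frac12-\theta)&\text{if }\ve_\pi=1,\\[1mm]
J=\{j:\Re\mu_j<0\},\quad b=\frac12-\frac1{2m}&\text{if }\ve_\pi=-1.
\end{cases}
$$
Let $z_j=\frac12+\mu_j$ and $g(z)=N^{z/2}\gamma(\frac12+z)\prod_{j\in J}(z+z_j)$. Up to a constant, the last product replaces $\mu_j$ by $\mu_j+2$ for $j\in J$. So for $\Re z\geq-b$, the arguments of all the gamma functions in $g$ have real part $\gg1$. By (\ref{St}),
$$
g(z)=g(0)e^{\ell z+\varphi(z)},\qquad\ell=\tfrac12\log Q+O(1),\qquad\varphi(0)=\varphi'(0)=0,\qquad\varphi''\ll1.
$$
Lemma 5.2 applies, with $-V\leq u_0<0$. The entire function
$$
\Xi(z)=N^{z/2}\gamma(\tfrac12+z)L(\tfrac12+z)
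$$
satisfies $\Xi(-z)=\ve_\pi\Xi(z)$.

\step{The case $\ve_\pi=1$.} Integrating $\Xi(z)e^{Vz^2/2}/z$ along $\Re z=1$, we get
$$
L(\tfrac12)=2\sum_n\frac{\la(n)}{\sqrt n}\int_{\log n-\ell}^\infty W(u)\dd u.
$$
The terms $n>x$ are negligible, by (\ref{W1}) with a large fixed $c$. We have $\int_{\mathbb R}W=1$. By convexity $h(-b)+bu_0\leq h(0)=0$, so (\ref{W1}) gives $\int_{-\infty}^{u_0}|W|\ll V^{-1/2}$. Hence all the weights are positive, and the weight of $n=1$ is $1+o(1)$. Thus $L(1/2)\geq2-o(1)$, contrary to the hypothesis.

\step{The case $\ve_\pi=-1$.} We first remove the factors $z+z_j$, $j\in J$. If $z_j$ is real, then $1/(z+z_j)=\int_0^\infty e^{-z_jv}e^{-zv}\dd v$. The other $z_j$ come in pairs $a\pm i\tau$ with $\tau>0$. To such a pair we attach $d=\pi/\tau$ and the even function $(1+e^{-(a+z)d})(1+e^{-(a-z)d})$. Its second factor is the Laplace transform of a positive measure on $\{-d,0\}$, while
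$$
\frac{1+e^{-(a+z)d}}{(z+a)^2+\tau^2}=\int_0^de^{-av}\frac{\sin\tau v}\tau\,e^{-zv}\dd v.
$$
Let $G$ be the product of these even functions. Then, for $\Re z>0$,
$$
G(z)\prod_{j\in J}(z+z_j)^{-1}=c_1\int e^{-zv}\dd\omega(v),
$$
where $c_1>0$ and $\omega$ is a probability measure. This measure is the convolution of a measure on $[-\Delta,\Delta]$ with at most $m$ exponential distributions of rate at least $1/2-\theta$. So $\omega$ is supported in $[-\Delta,\infty)$, and half of its mass lies in $v\leq\Delta+O(1)$.

The odd function $\Xi(z)G(z)e^{Vz^2/2}$ has integral zero along $\Re z=0$, and hence along $\Re z=1$. This means that
\begin{equation}\label{zero}
\int S(\ell-v)\dd\omega(v)=0,\qquad S(y):=\sum_n\frac{\la(n)}{\sqrt n}W(\log n-y).
\end{equation}

To control the terms in which $W$ may be negative, put $B(y)=\sum_{n\leq e^y}\la(n)n^{-1/(2m)}$ and $P=\frac12e^{R/m}$. Note that $P$ exceeds every fixed power of $\log Q$. Let $y+R\leq\log x$. For each $n\leq e^y$, there are $\gg P/\log P$ primes in $(P,2P]$ not dividing $nN$. By Lemma 2.4, each has a power $k\leq e^R$ with $\la(k)k^{-1/(2m)}\gg P^{-1/2}$. An integer up to $x$ arises as such a product $nk$ in $O(\log Q)$ ways. Therefore
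\begin{equation}\label{grow}
B(y+R)\gg P^{1/2}(\log Q)^{-2}B(y).
\end{equation}

Now let $y\leq\ell+\Delta$, so that $e^y\ll xQ^{-\eta}$. Put $M=V^{-1/2}e^{h(-b)-by}$; then $M\geq Q^{-1}$. We split $S(y)$ into four parts.
\begin{itemize}
\item The terms with $\log n\leq y+u_0$ contribute $O(MB(y+u_0))$, by (\ref{W1}) with $c=-b$.
\item The terms with $y+u_0<\log n\leq y+u_0+R$ contribute at least a positive constant times $M\{B(y+u_0+R)-B(y+u_0)\}$, by (\ref{W2}).
\item The remaining terms with $n\leq x$ are non-negative.
\item The terms with $n>x$ are negligible, by (\ref{W1}) with a large fixed $c$.
\end{itemize}
By (\ref{grow}) the second part dominates the first, and so
$$
S(y)\geq Q^{-1}B(y+u_0)-O(Q^{-2})\qquad(y\leq\ell+\Delta).
$$
If $v\leq\Delta+O(1)$, then $x\leq Q$ implies $\ell-v+u_0\geq\eta\log Q-V-O(1)>0$, whence $B(\ell-v+u_0)\geq1$. The integral in (\ref{zero}) is therefore at least $\frac12Q^{-1}-O(Q^{-2})>0$. This contradiction proves the theorem.\qed

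\section{Euler products with a late first sign change}

\hd{Theorem 6.1.} {\it For $m\geq13$ and large $N$, there is an Euler product $F$ with the properties listed in \S1.4. In particular, $\la_F(n)\geq0$ for all $n\leq c(m)N$.}

\medskip
We start from $D(s)=\zeta(3s)\zeta((m-3)s)$, which has non-negative coefficients and Euler factors of degree $m$. We then perturb the factors at large primes until the functional equation holds. The device of imitating a continuous density by primes in short intervals is familiar from the theory of Helson zeta functions; see Seip \cite{Seip}.

\pf{Proof.} Implied constants depend only on $m$, except in the last step. Put $\beta=0.16$ and $\mathcal L=\log N$.

\step{First step.} Define
$$
Y(z)=\frac{\GR(\frac12-z)^mD(\frac12-z)}{\GR(\frac12+z)^mD(\frac12+z)},\qquad K(u)=\frac1{2\pi i}\int_{(\beta)}Y(z)e^{zu}\dd z.
$$
In the strip $0.155\leq\Re z\leq0.2$, the only singularity of $Y$ is a simple pole at $z=1/6$. Its residue is $-c_0$ with $c_0>0$. For $|\Im z|\geq1$ in this strip, Stirling's formula and the convexity bound for $\zeta$ give $Y(z)\ll|z|^{-2.01}$, because $m\geq13$. So $K$ is real and continuously differentiable. Moving the contour to the two edges of the strip, we obtain
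\begin{equation}\label{K1}
K(u)=c_0e^{u/6}+O(e^{u/5}),\qquad|K(u)|+|K'(u)|\ll\min(e^{u/6},e^{0.155u}).
\end{equation}
In particular $K$ and $K'$ are integrable against $e^{-\beta u}$, and $\int K(u)e^{-zu}\dd u=Y(z)$ for $\Re z=\beta$.

\step{Second step.} Let $\mathcal M$ be the space of real measures on $\mathbb R$ with
$$
\|\omega\|=\int e^{-\beta v}\dd|\omega|(v)<\infty.
$$
It is a Banach algebra under convolution. We identify a function with the measure having that density, and write $\delta_v$ for the unit mass at $v$.

Let $B$ be a large constant, and let $N$ be large in terms of $B$. Put
$$
v_0=\tfrac12\mathcal L-B,\qquad x_0=e^{v_0},\qquad x_{i+1}=x_i+x_i^{2/3}.
$$
We call the intervals $I=(\log x_i,\log x_{i+1}]$ cells. By Ingham's theorem \cite{Ing}, $(x_i,x_{i+1}]$ contains $\gg x_i^{2/3}/\log x_i$ primes. For $\omega\in\mathcal M$, share each mass $\omega(I)$ equally among the points $\log p\in I$. This defines a measure
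$$
\mathcal P\omega=\sum_{p>x_0}\frac{b_p}{\sqrt p}\,\delta_{\log p},
$$
which satisfies
\begin{equation}\label{bp}
\|\mathcal P\omega\|\leq2\|\omega\|,\qquad b_p\ll\|\omega\|\,p^{1/2+\beta-2/3}\log p\ll\|\omega\|\,p^{-1/200}.
\end{equation}

The measure $g=\mathcal P\omega-\omega$ equals $-\omega$ on $(-\infty,v_0]$, and has mass zero on every cell. Define
$$
\mathcal S\omega(u)=\int_{v\leq v_0}K(u+v-\mathcal L)\dd g(v)+\sum_I\int_IK(u+v-\mathcal L)\dd g(v).
$$
The integral over $I$ is at most $2|\omega|(I)\int_I|K'(u+v-\mathcal L)|\dd v$ in absolute value, and the cell containing $v$ has length $O(e^{-v/3})$. Since $\beta<1/6$, (\ref{K1}) yields
\begin{align}
\|\mathcal S\omega\|&\ll N^{-\beta}\Big(\int_{v\leq v_0}e^{\beta v}\dd|\omega|+\int_{v>v_0}e^{(\beta-1/3)v}\dd|\omega|\Big)\ll(e^{-2\beta B}+N^{-\beta})\|\omega\|,\label{S1}\\
|\mathcal S\omega(u)|&\ll e^{(u-\mathcal L)/6}\Big(\int_{v\leq v_0}e^{v/6}\dd|\omega|+\|\omega\|\Big).\label{S2}
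\end{align}

Next let $\xi(X)=(X-X^{m-4})/(1-X^{m-3})$. For $\omega$ of small norm, put
$$
E(s)=\prod_{p>x_0}\big(1-b_p\xi(p^{-s})\big)^{-1}=\sum_n\frac{a_n}{n^s},\qquad\rho(\omega)=\sum_{n\text{ composite}}\frac{a_n}{\sqrt n}\,\delta_{\log n}.
$$
Then $E(\frac12+z)$ is the Laplace transform of $\delta_0+\mathcal P\omega+\rho(\omega)$, and $\rho(\omega)$ is supported in $v>2v_0$.

Let $\xi_p\in\mathcal M$ have Laplace transform $b_p\xi(p^{-1/2-z})$. Then $\sum_p\|\xi_p\|\leq3\|\omega\|$. Moreover $\sum_p\xi_p-\mathcal P\omega$ is linear in $\omega$ and has norm $O(\|\omega\|/x_0)$. Each monomial of degree $k\geq2$ in $\prod_p(\delta_0-\xi_p)^{-1}$ has coefficient one and occurs in $(\sum_p\xi_p)^k$. Hence, for $\|\omega\|,\|\omega'\|\leq r\leq1/10$,
\begin{equation}\label{Lip}
\|\rho(\omega)-\rho(\omega')\|\ll\Big(\frac1{x_0}+\sum_{k\geq2}k(3r)^{k-1}\Big)\|\omega-\omega'\|\ll\Big(\frac1{x_0}+r\Big)\|\omega-\omega'\|.
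\end{equation}

\step{Third step.} Put $K_N(u)=K(u-\mathcal L)$, so that $\|K_N\|\ll N^{-\beta}$. By (\ref{S1}) and (\ref{Lip}), the map $\omega\mapsto K_N+\mathcal S\omega-\rho(\omega)$ has Lipschitz constant at most $1/2$ on the ball $\|\omega\|\leq2\|K_N\|$. It sends $0$ to $K_N$, so it preserves this ball. From now on let $\omega$ be its fixed point:
\begin{equation}\label{fix}
\omega+\rho(\omega)=K_N+\mathcal S\omega.
\end{equation}
We set $F(s)=D(s)E(s)$, and $b_p=0$ for $p\leq x_0$. With $X=p^{-s}$, the reciprocal of the Euler factor of $F$ at $p$ is
$$
(1-X^3)(1-b_pX+b_pX^{m-4}-X^{m-3}).
$$
By (\ref{bp}), $|b_p|<1$. A root of the second factor satisfies $X^{m-4}(X-b_p)/(1-b_pX)=1$. The left-hand side is a Blaschke product, so $|X|=1$. Thus all $|\alpha(p,j)|=1$.

We turn to the signs. By (\ref{fix}), $\omega$ has density $K_N+\mathcal S\omega$ on $u\leq2v_0$. Put $M=\int_{v\leq v_0}e^{v/6}\dd|\omega|$, which is finite. By (\ref{K1}) and (\ref{S2}), the density is $O(e^{(u-\mathcal L)/6}(1+M))$. Integration gives $M\ll e^{-B/3}(1+M)$, and so $M\ll e^{-B/3}$. Using (\ref{K1}) and (\ref{S2}) again, we see that for $u\leq2v_0=\mathcal L-2B$ the density equals
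$$
e^{(u-\mathcal L)/6}\big\{c_0+O(e^{-B/15}+N^{-\beta})\big\}>0.
$$
Hence $b_p\geq0$ for $p\leq x_0^2/2$, while $a_n=0$ for composite $n$ in that range. The coefficients of $D$ are non-negative, so
$$
\la_F(n)\geq0\qquad\text{for }n\leq x_0^2/2=\tfrac12e^{-2B}N.
$$

\step{Fourth step.} It remains to prove the functional equation; here constants may depend on $N$. Put
$$
G(z)=1+\int_{v\leq v_0}e^{-zv}\dd g(v)+\sum_I\int_Ie^{-zv}\dd g(v).
$$
On $v\leq v_0$, the density of $g$ is $O(e^{v/6})$. For $|\Re z|<1/6$, a cell $I$ containing $v$ contributes $O(|z|\,|\omega|(I)e^{-(\Re z+1/3)v})$. So $G$ is holomorphic in this strip, and it is $O(1+|z|)$ on closed substrips.

For $\Re z=\beta$, the Laplace transform of $K_N+\mathcal S\omega$ is $N^{-z}Y(z)G(-z)$. The integration cell by cell is justified by the proof of (\ref{S1}). By (\ref{fix}),
$$
\delta_0+\mathcal P\omega+\rho(\omega)=\delta_0+g+K_N+\mathcal S\omega,
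$$
and therefore
$$
E(\tfrac12+z)=G(z)+N^{-z}Y(z)G(-z)\qquad(\Re z=\beta).
$$
The left-hand side converges absolutely for $\Re z\geq\beta$, and the right-hand side is holomorphic for $|\Re z|<1/6$. By Morera's theorem, $E(\frac12+z)$ continues to $\Re z>-1/6$. For $|\Re z|<1/6$ we then have
$$
N^{z/2}\GR(\tfrac12+z)^mF(\tfrac12+z)=H(z)+H(-z),
$$
where $H(z)=N^{z/2}\GR(\frac12+z)^mD(\frac12+z)G(z)$.

The left-hand side is holomorphic for $\Re z>-1/6$ and even in this strip. So it extends to an even entire function. Since $F(\frac12+z)$ is bounded for $\Re z\geq\beta$, and $H$ is bounded for $|\Re z|\leq\beta$, this function has order one and is bounded in vertical strips.\qed

By (\ref{bp}), $\sum_p\la_F(p)^2/p$ converges. So $F$ does not satisfy Selberg's conjectured normality relation, and its Rankin-Selberg square has no pole at $s=1$. In particular $F$ is not automorphic. Theorem 6.1 thus leaves open whether $n_\pi\ll Q_\pi^{1/2+\ve}$ for all $\pi$, but it shows that a proof must use more than the standard analytic properties of the single function $L(s,\pi)$.

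\begin{thebibliography}{99}

\bibitem{BDG} J. Bourgain, C. Demeter, and L. Guth, Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three, {\it Ann. of Math.} 184 (2016), 633--682.

\bibitem{GJ} R. Godement and H. Jacquet, {\it Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem{Har} G. Harcos, Uniform approximate functional equation for principal $L$-functions, {\it Int. Math. Res. Not.} 2002, 923--932; erratum, ibid. 2004, 659--660.

\bibitem{Ing} A. E. Ingham, On the difference between consecutive primes, {\it Quart. J. Math. Oxford} 8 (1937), 255--266.

\bibitem{IKS} H. Iwaniec, W. Kohnen, and J. Sengupta, The first negative Hecke eigenvalue, {\it Int. J. Number Theory} 3 (2007), 355--363.

\bibitem{JS} H. Jacquet and J. A. Shalika, On Euler products and the classification of automorphic representations I, {\it Amer. J. Math.} 103 (1981), 499--558.

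\bibitem{KLSW} E. Kowalski, Y.-K. Lau, K. Soundararajan, and J. Wu, On modular signs, {\it Math. Proc. Cambridge Philos. Soc.} 149 (2010), 389--411.

\bibitem{LNTW} Y.-K. Lau, M. H. Ng, H. Tang, and Y. Wang, On the first negative Hecke eigenvalue of an automorphic representation of $GL_2(\mathbb A_{\mathbb Q})$, {\it Sci. China Math.} 64 (2021), 2381--2394.

\bibitem{LQW} J. Liu, Y. Qu, and J. Wu, Two Linnik-type problems for automorphic $L$-functions, {\it Math. Proc. Cambridge Philos. Soc.} 151 (2011), 219--227.

\bibitem{LRS} W. Luo, Z. Rudnick, and P. Sarnak, On the generalized Ramanujan conjecture for $GL(n)$, {\it Proc. Sympos. Pure Math.} 66, Part 2 (1999), 301--310.

\bibitem{Mat} K. Matom\"aki, On signs of Fourier coefficients of cusp forms, {\it Math. Proc. Cambridge Philos. Soc.} 152 (2012), 207--222.

\bibitem{MS} W. M\"uller and B. Speh, Absolute convergence of the spectral side of the Arthur trace formula for $GL_n$, {\it Geom. Funct. Anal.} 14 (2004), 58--93.

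\bibitem{Qu} Y. Qu, {\it Linnik-type problems for automorphic $L$-functions}, thesis, Universit\'e Henri Poincar\'e, 2008; arXiv:0902.0955.

\bibitem{Seip} K. Seip, Universality and distribution of zeros and poles of some zeta functions, {\it J. Anal. Math.} 141 (2020), 331--381.

\bibitem{Sie} C. L. Siegel, Berechnung von Zetafunktionen an ganzzahligen Stellen, {\it Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1969), 87--102.

\bibitem{Woo} T. D. Wooley, Nested efficient congruencing and relatives of Vinogradov's mean value theorem, {\it Proc. London Math. Soc.} 118 (2019), 942--1016.

\end{thebibliography}

\end{document}
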